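\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
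\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title[Heights of Stark--Heegner cycles]{$p$-adic Heights of Stark--Heegner Cycles and Higher Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassan attached a $p$-adic higher Green's function to a pair of real quadratic divisors, as an analogue of the archimedean height pairing of Heegner cycles. We prove the corresponding global height formula for divisors defined by one real quadratic field, in every even weight $k>2$ and for $p\geq5$. When two twisted Stark--Heegner cycles have Abel--Jacobi images of non-zero trace, we construct global Selmer classes with these traces. We show that their $p$-adic height is the Green's function plus a finite sum of intersection terms. For non-quadratic twists the classes are unique.
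\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\begin{tabular}{p{2.6cm}p{11.2cm}}
$k,\ n,\ j$ & an even integer $k>2$, with $n=k-2=2j$\\
$K$ & a real quadratic field, with discriminant $D$, conjugation $x\mapsto x'$ and norm $\N$\\
$p$ & a prime $p\geq5$, inert in $K$\\
$E,\ \cO$ & a large finite extension of $K_p$, and its ring of integers\\
$P_n$ & binary forms of degree $n$, with the pairing of \cite[\S2.3]{Has25}\\
$f,\ \fw$ & a newform in $S_k(\Gamma_0(p))$, and the sign with $a_p(f)=\fw p^j$\\
$V$ & the self-dual twist of its Galois representation, with an alternating form to $E(1)$\\
$\Fr_v$ & geometric Frobenius, the Artin symbol of a uniformizer\\
$\ep$ & a variable with $\ep^2=0$
\end{tabular}

\section{Introduction}

\noindent\textbf{Heights of Heegner Cycles.}
Gross and Zagier \cite{GZ86} wrote the height of two Heegner points as a value of a Green's function plus a sum of intersection multiplicities. Zhang \cite{Zha97} did the same for Heegner cycles. Such a formula gives a meaning to every CM-value of a higher Green's function. The algebraicity of principal values corresponds to the case where the height is zero.

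\medskip\noindent\textbf{Stark--Heegner Cycles.}
For a real quadratic field, the corresponding objects have only been constructed locally at $p$. Darmon \cite{Dar01} defined Stark--Heegner points, and Rotger and Seveso \cite{RS12} defined their analogues in weight $k$. The latter are local cohomology classes which should come from global Selmer classes. Darmon and Vonk \cite{DV21} found a substitute for the Green's function in weight two. Hassan \cite{Has25} extended it to a function $G_k$ in weight $k$ and conjectured that its principal values are logarithms of algebraic numbers. His motivation is that $G_k$ should be a local term in a height pairing of Stark--Heegner cycles. We prove a formula of this kind.

\medskip\noindent\textbf{Main Result: a Height Formula.}
Let $\cO_1,\cO_2$ be orders of $K$ of conductor prime to $p$. Let $\psi_1,\psi_2$ be characters of their narrow class groups, one totally even and the other totally odd. Write $S$ for the set of primes dividing $D$ or one of the conductors. Let $T$ be a Hecke operator away from $S$ and $p$, with algebraic coefficients, which kills every eigenform in $M_k(\Gamma_0(p))$ other than $f$. Form the RM-divisors
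\[
Z_i=\sum_{\mathfrak a\in\mathrm{Pic}^+(\cO_i)}\psi_i(\mathfrak a)[\mathfrak a],\qquad \cD_i=TZ_i .
\]
The $f$-part of the Abel--Jacobi image of $\cD_i$ lies in $K_p\otimes E$. Let $\mathsf P_i\in E$ be its trace.

The height pairing between the Selmer groups of $V\otimes\psi_1$ and $V\otimes\psi_2$ depends on a class $\xi$ in the two-dimensional space $H^1(K,E(\psi))$, where $\psi=(\psi_1\psi_2)^{-1}$.

\begin{theorem}\label{main}
Suppose that $\mathsf P_1\mathsf P_2\neq0$. There are classes $s_i\in H^1_f(K,V\otimes\psi_i)$ with $\Tr\log s_i=\mathsf P_i$ such that, for every $\xi$,
\begin{equation}\label{mainformula}
\pm\frac{2\ord(\mathsf q)}{\Delta}\;h_\xi(s_1,s_2)=G_\xi(\cD_1,\cD_2)+\sum_{q\neq p}I_q(\cD_1,\cD_2)\,\xi(\mathfrak q).
\end{equation}
If $\psi_i^2\neq1$, then $s_i$ spans $H^1_f(K,V\otimes\psi_i)$, and so it is determined by $\mathsf P_i$.
\end{theorem}

The terms are defined in \S\ref{sec:pairings}. When $\xi$ restricts at $p$ to a branch of the logarithm, $G_\xi$ is Hassan's function. The sum is finite and runs over primes that do not split in $K$. For $q\notin S$, the number $I_q$ is a weighted intersection number of geodesics on the Shimura curve of discriminant $pq$, of the kind predicted in \cite[\S5.3]{Has25}. The factor $\ord(\mathsf q)/\Delta$ compares the monodromy pairing on $V$ with the intersection pairing on $X_0(p)$. The sign depends only on conventions for orientations and cup products, and we do not determine it.

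The hypothesis says that two square root $p$-adic $L$-functions have simple zeros (Lemma \ref{derivative}). For every $f$, it holds for some $\psi_1,\psi_2$ over infinitely many $K$ (Proposition \ref{nonvan}). If $\psi_i^2\ne1$, any Selmer class lifting the Stark--Heegner cycle, as predicted in \cite{RS12}, must equal $s_i$.

We do not construct algebraic cycles, and we match only the trace of the Abel--Jacobi image. For $q\in S$ we prove only that $I_q$ is an algebraic number independent of $\xi$. We do not treat weight two, or divisors from two different fields.

\medskip\noindent\textbf{Earlier Work.}
For genus characters, Bertolini--Darmon \cite{BD09} and Seveso \cite{Sev12} obtain global classes from Heegner cycles. For other characters in weight two, Darmon--Rotger \cite{DR22}, using \cite{BSV22}, lift the trace of a Stark--Heegner point to a Selmer class under a similar non-vanishing hypothesis. We follow them in using diagonal classes of two theta series. Bordignon and Hassan \cite{BH26} study $p$-adic higher Green's functions and heights at CM points of Shimura curves, where cycles are available. Sprehe \cite{Spr26} proves the antisymmetry of the weight two function.

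The study of RM-values through first order deformations of weight one forms is due to Darmon, Pozzi and Vonk \cite{DPV24}; see also \cite{DLR17,Daa25}. The expectation that the resulting generating series encode heights comes from the work announced by Darmon and Vonk (see \cite[\S1]{Has25}). The relation between products of theta series and geodesics appears in \cite{DHRV22}. Lemma \ref{rubin} is modelled on Rubin's height formula \cite{Rub94}.

\medskip\noindent\textbf{Method.}
We choose weight one theta series $g,h$ of $K$ and deform $h$ in the direction $\xi$. We then compute the $f$-component of the Rankin--Cohen bracket of $g$ with this deformation in two ways. Its Fourier expansion gives the right side of \eqref{mainformula} (\S\ref{sec:theta}). A reciprocity law for diagonal classes gives the left side (\S\S\ref{sec:diag}--\ref{sec:proof}).

Ordinary deformations in characteristic zero see only the trace of $G_k$ to $\Q_p$. To reach $G_k$ itself, we correct $\xi$ by an anticyclotomic character. Because of the fundamental unit, this character exists only modulo $p^e$ and ramifies at an auxiliary prime. We therefore bound all denominators independently of that prime, and pass to the limit as in \cite{Wil95}.

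\section{Stark--Heegner Cycles and Their Pairings}\label{sec:pairings}

This section defines the terms of \eqref{mainformula}. We fix embeddings of $\overline\Q$ into $\mathbb C$ and into every $\overline\Q_v$.

\subsection{RM-divisors}
All lattices $\Lambda\subset K$ will satisfy $\Lambda\otimes\Z_p=\cO_{K_p}$. Put $\N\Lambda=[\cO_K:\Lambda]$ and $Q_\Lambda(z)=\N z/\N\Lambda$. Let $\gamma_\Lambda>1$ generate the totally positive units preserving $\Lambda$, and let $v_0$ span the kernel of $K\otimes K_p\to K_p$. An oriented basis of $\Lambda$ turns the line of $v_0$ into an RM-point $\tau$. It lies in the set $\mathcal U$ of $K_p$-points of the standard affinoid. We obtain a class
\[
y_\Lambda=\gamma_\Lambda\otimes(\tau)\otimes Q_\Lambda^j\in H_1(\SL_2(\Z),\Div(\mathcal U)\otimes P_n),
\]
which is $\pm D^{j/2}$ times the cycle $y_{k,\tau}$ of \cite[\S4.1]{Has25}. Hecke operators act on such classes in the usual way.

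Since $T$ kills $M_k(\SL_2(\Z))$, the image of $y_{\cD_i}$ in $H_1(\SL_2(\Z),P_n)$ is zero. So $y_{\cD_i}$ has a lift $y_i^\sharp$ with coefficients in $\Div_0(\mathcal U)\otimes P_n$. It is the unitary lift of \cite{Has25}, because it is supported above one vertex of the tree.

The rigid analytic modular symbols of weight $k$ attached to $f$ form a plane, with one eigenline for each sign at infinity. Multiplication by $\sqrt D$ reverses the orientation of $K$. It follows that we can choose an eigenbasis $J_1,J_2$ in which $J_i$ kills the cycles whose parity is opposite to that of $\psi_i$. Put
\[
\mathsf P_i=\Tr_{K_p/\Q_p}J_i[y_i^\sharp].
\]
Let $\Delta\neq0$ be the Poincar\'e pairing on $X_0(p)$ of the residues of $J_1$ and $J_2$ along the standard edge.

\subsection{The Green's function}
Write elements of $B=\mathrm{End}_\Q(K)$ as $u=(x,y):z\mapsto xz+yz'$, so that $\det u=\N x-\N y$. A superscript $+$ denotes elements of positive norm. The group $B^+$ acts on the upper half-plane $\mathcal H$, and $K^+$ translates a geodesic $C$. Let $C'$ be a curve at a small constant distance from $C$. Comparing endpoints gives, with a fixed sign,
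\begin{equation}\label{cross}
C\cdot uC'=\pm\,\mathrm{sgn}(xy)\ \text{ if }\N x>0>\N y,\qquad C\cdot uC'=0\ \text{ otherwise}.
\end{equation}
The Rankin--Cohen bracket of order $j$ in weights $(1,1+\nu)$ is given by the polynomial
\[
P_j^{(\nu)}(m_1,m_2)=\binom{n+\nu}{j}^{-1}\sum_i(-1)^i\binom ji\binom{j+\nu}{j-i}m_1^{j-i}m_2^i .
\]
We normalize all brackets $[\;,\,]_j$ in this way, so that the polynomial is $m_1^j$ when $m_1+m_2=0$.

The class $\xi$ restricts to a homomorphism $\xi_p:K_p^\times\to E$, which equals $\nu\log$ on $\Z_p^\times$ for some $\nu\in E$. Define functions $\langle u\rangle$ and $\mathsf g(u)$ by
\[
\langle u\rangle+\ep\,\mathsf g(u)=(-D)^jP_j^{(\nu\ep)}\Big(\frac{\N x}{\det u},\frac{-\N y}{\det u}\Big)\Big(1+\ep\xi_p(y)-\frac\ep2\xi_p(\det u)\Big).
\]
For $u:\Lambda'\to\Lambda$ put $\deg u=\det u\cdot\N\Lambda'/\N\Lambda$. Then $(\deg u)^j\langle u\rangle$ is the pairing of $Q_\Lambda^j\circ u$ with $Q_{\Lambda'}^j$. Indeed, both are harmonic in $u$, and they agree when $\det u=0$.

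Let $\mathcal G$ be the group of pairs of elements of $B^+$ preserving $\cO_{K_p}$. It acts on $\mathcal H^2$. It also acts on pairs $(u,\mu)\in B\times\Q_{>0}$, preserving $\mu\det u$. Consider a $2$-cycle for $\mathcal G$ in general position, with coefficients in functions $\varphi(u,\mu)$. Its $m$-th intersection number is defined by
\[
\Theta_m\big((c\times c')\otimes\varphi\big)=\sum_{\mu\det u=m}(c\cdot uc')\,\varphi(u,\mu),
\]
and it vanishes on boundaries.

Let $\varphi_{\Lambda,\Lambda'}$ be supported on $u\in\Hom(\Lambda',\Lambda)$. We give it the value $1$ if $\mu=\N\Lambda'/\N\Lambda$, the value $\fw$ if $\mu=p\N\Lambda'/\N\Lambda$, and $0$ otherwise. Take fundamental segments for $\gamma_\Lambda$ on $C$ and for $\gamma_{\Lambda'}$ on $C'$. Their product with coefficient $\varphi_{\Lambda,\Lambda'}\langle u\rangle$ is a cycle, and we call its intersection numbers $\Theta^0_m(\Lambda,\Lambda')$.

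With $\mathsf g(u)$ in place of $\langle u\rangle$ this chain is not closed, since a unit changes $\mathsf g(u)$ by a multiple of $\langle u\rangle$. To close it, consider the extension
\[
0\longrightarrow P_n\longrightarrow\mathcal N\longrightarrow\Div(\mathcal U)\otimes P_n\longrightarrow0 .
\]
It is generated by $P_n$ and by symbols $[v]P$, for vectors $v$ above $\mathcal U$, subject to $[av]P=[v]P+\xi_p(a)P$. Since $H_0(\SL_2(\Z),P_n)=0$, we can lift $y_\Lambda$ to an $\mathcal N$-valued cycle $\hat y_\Lambda$ by adding a chain with coefficients in $P_n$. We pair coefficients as follows, with $u$ scaled to degree one:
\[
([v_0]Q_\Lambda^j,[v_0]Q^j_{\Lambda'})\mapsto\mathsf g(u),\qquad (P,[v]P')\text{ and }([v]P,P')\mapsto\langle P\circ u,P'\rangle,\qquad (P,P')\mapsto0 .
\]
After multiplication by $\varphi_{\Lambda,\Lambda'}$, the product $\hat y_\Lambda\times\hat y_{\Lambda'}$ is a cycle. We call its intersection numbers $\Theta^1_m(\Lambda,\Lambda')$.

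\begin{definition}
The Green's function is $G_\xi(\cD_1,\cD_2)=\lim_{M\to\infty}\fw^M\Theta^1_{p^M}(\cD_1,\cD_2)$.
\end{definition}

The limit exists by Corollary \ref{analytic}.

\begin{lemma}
The numbers $\Theta^1_m(\cD_1,\cD_2)$ do not depend on the lifts $\hat y$. Suppose that $\xi_p$ is a branch of the logarithm, and that $\cD_1$ and $\cD_2$ share no $\GL_2^+(\Z[1/p])$-orbit. Then, in the notation of \cite[\S\S4.2, 5.1]{Has25},
\[
G_\xi(\cD_1,\cD_2)=\pm D^j\,G_k(\cD_1-\fw\varpi\cD_1,\cD_2).
\]
\end{lemma}

\begin{proof}
Two lifts of $y_{\cD_1}$ differ by a class in $H_1(\SL_2(\Z),P_n)$. That class is paired only with Hecke translates of the image of $y_{\cD_2}$ in the same group, and this image is zero.

When $\xi_p=\log$, the pairing of coefficients extends to any $[v_1]P_1$ and $[v_2]P_2$. Put $X=\det(v_1+sv_1',u(v_2+tv_2'))$. Apply to $X^n\log X$ the differential operators of order at most $n$, at $s=0$ and $t=0$, which induce $\langle P_1,\cdot\rangle$ and $\langle P_2,\cdot\rangle$ on polynomials. At our RM-points they extract the coefficient of $s^jt^j$. In $(y+tx-sx'-sty')^{n+\nu}$, this coefficient is $y^\nu P_j^{(\nu)}(\N x,-\N y)$ times a function of $\nu$ alone. Differentiating at $\nu=0$ recovers $\mathsf g(u)$, up to a term $(c_\Lambda+c_{\Lambda'})\langle u\rangle$. That term contributes nothing, for the reason just given.

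We may therefore compute $\Theta^1$ from the cycles $y_i^\sharp$. On divisors of degree zero, the extended pairing is the Morita pairing of the Schneider--Teitelbaum lift of one divisor with the function $\sum P(t)\log(t-\tau)$ of the other. Hence $\fw^M\Theta^1_{p^M}$ is the value at $y_2^\sharp$ of the level $M$ truncation of Hassan's symbol for $\cD_1-\fw\varpi\cD_1$. These truncations converge to that symbol \cite[\S3.4]{Has25}.
\end{proof}

\subsection{Intersection numbers}
Let $q\ne p$ be a non-split prime. Write $\xi(\mathfrak q)$ for the value of $\xi$ on a uniformizer of $K_q$ if $\psi$ is trivial on $K_q^\times$, and put $\xi(\mathfrak q)=0$ otherwise.

Suppose that $q\notin S$. In the Weil group of $K/\Q$ write $\Fr_q=t\,\Fr_p$, where $t$ is an idele of $K$ that is a unit at $p$ and $q$. Squaring gives $\N t=\beta_q\,q_q/p_p$ with $\beta_q\in\Q^\times$. The algebra $B_q=K\oplus K\mathbf j$ with $\mathbf j^2=\beta_q$ ramifies exactly at $p$ and $q$. At every other place $v$ we identify it with $B$ by $x+y\mathbf j\mapsto(x,yt_v)$.

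Let $\Hom_q(\Lambda',\Lambda)\subset B_q$ be the lattice which is $\Hom(\Lambda',\Lambda)$ away from $pq$, and $\Lambda\cO_{B_q}\Lambda'^{-1}$ at $p$ and $q$. Define $\deg u$ and $\langle u\rangle$ as before, replacing $\N y$ by $\beta_q\N y$. Put
\[
I_q(m)=\sum_{\mathfrak a,\mathfrak b}\psi_1(\mathfrak a)\psi_2(\mathfrak b)\sum_u\fw^{\ord_p(\deg u/m)}(C\cdot uC')\,\langle u\rangle\,\frac{1+\ord_q(m\beta_q\N y/\mathrm{Nrd}\,u)}2 .
\]
Here $u$ runs over the elements of $\Hom_q(\mathfrak b,\mathfrak a)$ of degree $m$ or $pm$, modulo $\pm1$ and the units $\gamma_{\mathfrak a},\gamma_{\mathfrak b}$. For $q\in S$, algebraic numbers $I_q(m)$ are defined in Proposition \ref{fourier}. In both cases, writing $T^2=\sum c_mT_m$, we set $I_q(\cD_1,\cD_2)=\sum c_mm^jI_q(m)$.

\subsection{The height pairing}
In local statements at $p$ we twist $V$ by the unramified character with value $\fw$. This changes nothing over $K_p$. The $(\varphi,\Gamma)$-module of $V$ over the Robba ring $\mathcal R$ is an extension
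\[
0\longrightarrow\sD^+\longrightarrow\sD\longrightarrow\sD^-\longrightarrow0,
\]
where $\sD^+$ has Hodge--Tate weight $j+1$.

We use the following facts from \cite[\S\S1.5, 2.2]{Ben11}. The space $H^0(\sD^-)$ is a line; choose a basis $\mathbf 1$. Cup product with $\mathbf 1$ identifies $H^1(K_p,\sD^+)$ with $K_p^\times\hat\otimes E$. Under this identification $H^1_f(K_p,\sD^+)$ corresponds to the units, and it maps isomorphically to $H^1_f(K_p,V)$. This gives the Bloch--Kato logarithm $\log:H^1_f(K_p,V)\to K_p\otimes E$. The coboundary of $\mathbf 1$ is an element $\mathsf q\in\Q_p^\times\hat\otimes E$ with $\ord(\mathsf q)\neq0$.

We compute the cohomology of $(\varphi,\Gamma)$-modules by cochains of $\varphi^\Z\times G_{\Q_p}$ over the extended Robba ring \cite{KL15}. The usual formulas for group cochains then apply.

\begin{definition}
Let $x_i$ be Selmer cocycles for $V\otimes\psi_i$. At each finite place write $x_i=x_i^++dm_i$. Here $x_i^+=0$ away from $p$, while at $p$ it is a $\sD^+$-valued cocycle with class in $H^1_f$. Then $c_v=m_1\cup x_2-x_1^+\cup m_2$ has coboundary $x_1\cup x_2$. By the Hasse principle for Brauer groups, $x_1\cup x_2=dc$ globally. Set
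\[
h_\xi(x_1,x_2)=\sum_v\inv_v\big(\xi\cup(c-c_v)\big).
\]
\end{definition}

This is Nekov\'a\v r's height for the splitting of the Hodge filtration given by $\sD^+$ \cite{Nek93,Ben21}. The left side of \eqref{mainformula} does not depend on $\mathbf 1$, on the form on $V$, or on the scaling of the $J_i$.

\section{Deformations of Theta Series}\label{sec:theta}

In this section we express the right side of \eqref{mainformula} through the $f$-component of a modular form.

\subsection{Galois deformations}
Choose finite order characters $\chi_g,\chi_h$ of $K$, unramified outside $S$, with
\[
\chi_g\chi_h=\psi_1^{-1},\qquad \chi_g\chi_h'=\psi_2 .
\]
To find them, solve $\chi_h/\chi_h'=\psi$ by Tate's lifting theorem and remove any extra ramification by a Dirichlet character. Both have mixed signature. So $\rho_g=\Ind\chi_g$ and $\rho_h=\Ind\chi_h$ belong to weight one forms $g$ and $h$.

Take induced bases $\sa_1,\sa_2$ and $\sfb_1,\sfb_2$ on which $\Fr_p$ acts as $\alpha_g$, respectively $\alpha_h$, times the transposition. We can arrange that $\alpha_g\alpha_h=\fw$. Put $\sa_\pm=\sa_1\pm\sa_2$ and $\sfb_\pm=\sfb_1\pm\sfb_2$.

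Let $H$ be the field cut out by $\psi_1,\psi_2$. Choose $\sigma_0,\dots,\sigma_d\in G_{K(\mu_{p^\infty})}$ such that
\begin{equation}\label{sigma}
\text{$\sigma_i$ is complex conjugation on $H$ and has no eigenvalue $\pm1$ on $V$.}
\end{equation}
We also require that $\sigma_0$ moves some $p$-power root of the fundamental unit. Such elements exist because $f$ has no CM, so that $G_{H(\mu_{p^\infty})}$ is Zariski dense in $\SL(V)$. Until \S\ref{sec:unique} one may take $d=0$.

For each $e$ choose a set $\cQ$ of large primes $\ell_i\equiv1\pmod{p^e}$, whose Frobenius elements tend to the $\sigma_i$ as $e\to\infty$. We ask that they agree with the $\sigma_i$ on $p^e$-th roots of units away from $S$ and $p$. Put $\Sigma=S\cup\cQ$ and $A=(\cO/p^e)[\ep]$.

From now on, \emph{bounded} means bounded independently of $e$, and $\equiv$ is congruence modulo $p^{e-O(1)}$. Limits in $e$ are taken along a fixed non-principal ultrafilter.

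\begin{definition}
A \emph{direction} consists of a class $\xi$ and, for each $e$, an idele class character $\eta$ of $K$ with values in $\cO/p^e$. We require that $\eta$ is unramified outside $p$ and $\cQ$, that $\eta=-\xi_p$ on $\cO_{K_p}^\times$, and that $\eta+\frac\nu2\log\chi_{\rm cyc}$ is anticyclotomic.
\end{definition}

We will freely multiply a direction by a fixed power of $p$. After such a scaling, every $\xi$ extends to a direction. Indeed, by the choice of $\sigma_0$, a multiple of the discrete logarithm at a prime above $\ell_0$ cancels the value of $\xi_p$ on the fundamental unit.

Put $\tilde\chi_h=\chi_h(1+\ep\eta)$. The off-diagonal part of $\mathrm{ad}\,\rho_h$ is $\Ind\psi$, so $\xi$ gives an off-diagonal cocycle $\Xi_\xi$ of $G_\Q$. Let $\tilde\rho_h=(1+\ep\Xi_\xi)\Ind\tilde\chi_h$. On $G_K$ it is
\[
\Big(1+\ep\begin{pmatrix}\eta&\xi\\ \xi'&\eta'\end{pmatrix}\Big)\rho_h .
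\]
Since $\eta+\xi$ is unramified at $p$, the line of $\sfb_+$ lifts to an unramified line. Its Frobenius eigenvalue is $\tilde\alpha_h=\alpha_h(1+\frac\ep2\xi_p(p))$. For inert $q\notin S\cup\{p\}$, the upper right entry of the Cayley--Hamilton identity for $\Fr_q$ gives
\begin{equation}\label{traceq}
\mathrm{tr}\,\tilde\rho_h(\Fr_q)=\ep\,\xi(\mathfrak q)\,\frac{\chi_h(q_q)}{\alpha_h\chi_h(t)} .
\end{equation}

The representation $\bar\rho_h$ is absolutely irreducible, because $\psi$ is odd. It is unramified at $p$, with distinct Frobenius eigenvalues, so it stays irreducible over $\Q(\mu_p)$. Consider its ordinary deformations that are unramified outside $\Sigma$ and $p$, with determinant fixed up to weight characters. By \cite{Wil95,Dia96} and Hida's control theorem, their universal ring is a local factor of Hida's Hecke algebra, with $U_v=0$ for $v\in\Sigma$. The same holds for $g$.

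Let $\T$ be the completed tensor product of these two rings, and let $\bg,\bh$ be the universal families. The pair $(\rho_g,\tilde\rho_h)$ defines a map $\T\to A$ in weights $(1,1+\nu\ep)$.

\subsection{Test vectors}
We treat $p$-adic modular forms adelically. The components of the modular curve are indexed by $c\in\prod_{v\ne p}\Z_v^\times$. On the component $c$, the $m$-th coefficient of a translate of $\bh$ is $U_p^{\ord_pm}\prod_{v\neq p}\mathcal K_v(cm)$, where the $\mathcal K_v$ are Kirillov functions. We normalize the action so that $\mathrm{diag}(a,1)$ translates the argument by $a$.

For a Schwartz function $\phi$ on $B_v$ put
\[
\mathcal K_\phi(m_1,m_2)=\int_{\N x=m_1,\ -\N y=m_2}\phi(x,y)\chi_g(x)\tilde\chi_h(y).
\]
These functions form the Weil representation model for the pair $(\Ind\chi_g,\Ind\tilde\chi_h)$. Let $\phi_v$ be the characteristic function of $\Hom(\cO_2,\cO_1)\otimes\Z_v$, and put $\mathsf d=\N\cO_1/\N\cO_2$. This lattice is self-dual for $\det/\mathsf d$. Hence $\mathcal K_{\phi_v}(\mathsf dm_1,\mathsf dm_2)$ is invariant under the diagonal $\SL_2(\Z_v)$.

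\begin{lemma}\label{localS}
Let $v\in S$. A bounded combination of a fixed finite set of translates of $\bg\otimes\bh$ has, over $A$, the Kirillov function
\[
\mathcal K_{\phi_v}(\mathsf dm_1,\mathsf dm_2)+\ep\,\xi(\mathfrak v)\,\mathcal K_v^\flat(m_1,m_2).
\]
The last term is absent if $v$ splits. Otherwise $\mathcal K^\flat_v$ is a fixed function with algebraic values, supported where $-m_2/m_1$ is not a norm.
\end{lemma}

\begin{proof}
The family $\bh$ has Kirillov function $1_{\Z_v^\times}$. The values of its translates lie in the integral Bernstein centre. By \cite{HM18} they are therefore universal algebraic functions of the pseudo-character of $G_{\Q_v}$, compatible with base change.

The Weil representation of $\chi_h$ is irreducible. By Nakayama's lemma, $1_{\Z_v^\times}$ generates the family of its unramified twists near $\chi_h$. The same holds for $g$, and this proves the lemma when $\Xi_\xi$ is omitted. For non-split $v$, the vectors supported on the values of $-\N$ form an irreducible representation of the subgroup whose determinant is a norm. So we need only $\SL_2$-translates of compactly supported functions on that set.

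The cocycle $\Xi_\xi$ does not change traces on $G_{K_v}$, so it has no effect if $v$ splits. Otherwise its effect is linear in its local class, which is determined by $\xi(\mathfrak v)$. Twisting by the quadratic character of $K_v$ replaces $\xi$ by $-\xi$, and it multiplies Kirillov functions by that character. The term linear in $\xi$ is therefore supported on the other norm class.
\end{proof}

Now let $\ell\in\cQ$. The residual eigenvalues of $\Fr_\ell$ have ratio $-1$, and $\ell\equiv1\pmod p$. So both universal representations split at $\ell$. The corresponding principal series are residually irreducible, hence generated by $1_{\Z_\ell^\times}$.

View their tensor product as a space of sections over pairs of ends of the Bruhat--Tits tree. Modulo $\ep$ it has a spherical vector $\sv^\circ$. Let $\sv_i$ be the restriction of $\sv^\circ$ to the pairs whose geodesic passes at distance $i$ from the standard vertex. Sum over the neighbours of that vertex, using $\ell=1$ in $A$ and $\psi_1(\Fr_\ell)=-\psi_2(\Fr_\ell)=\pm1$. For a sign $\iota$ this gives
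\[
(T_\ell-2\iota)\sv^\circ=-4\iota\,\sv_0,\qquad(T_\ell+2\iota)\sv_0=\iota\,\sv_1,\qquad\text{so}\qquad \sv_1=(1-T_\ell^2/4)\,\sv^\circ .
\]
Modulo $\ell^2$, the pairs at distance one form a single orbit of size $|\mathrm{PGL}_2(\mathbb F_\ell)|$. Hence $\sv_1$ is a trace from a subgroup that is pro-$\ell$ modulo the centre, and this expression lifts to $\T$.

Together with Lemma \ref{localS}, this gives a bounded element $R$ of the group ring of $\GL_2(\Q_\Sigma)^2$. Its reduction modulo $\ep$ does not depend on the direction. We obtain a family of tame level one,
\[
F_e=\Tr R[\bg,\bh]_j .
\]
The trace is a sum of translates, with no division. It starts from a level that is fixed at $S$, and pro-$\ell$ modulo the centre at each $\ell\in\cQ$. The roots of unity used in $R$ generate an unramified extension of $\cO$, and we remove them by a linear projection to $\cO$.

For any vector $\sv$ at $\cQ$ over $A$, let $F(\sv)$ be the bracket formed with $\sv$ and traced only at $S$.

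\begin{lemma}\label{overconv}
The forms $F_e$ and $F(\sv)$ are specializations of families bounded on a fixed strict neighbourhood $X_\vartheta=\{\ord E_{p-1}\leq\vartheta\}$ of the ordinary locus.
\end{lemma}

\begin{proof}
Trivialize the variation of the weight by powers of $E_{p-1}$. The maximum principle, applied to $F^aE_{p-1}^b$, gives in any tame level
\begin{equation}\label{circles}
|F|_{\vartheta/p}\leq|F|_0^{1-1/p}\,|F|_\vartheta^{1/p}.
\end{equation}
We also have $|U_pF|_\vartheta\leq C_1|F|_{\vartheta/p}$, with $C_1$ independent of the level. Let $N_0<\infty$ be the largest norm $|F|_\vartheta$ of an integral ordinary family of a given level. Since $U_p$ is bijective on these families, $N_0\leq C_1N_0^{1/p}$. Thus $N_0$ is bounded. The bracket is a fixed differential operator, and the trace does not increase norms.
\end{proof}

\subsection{Fourier coefficients}
Let $\mathcal S$ be the $\cO$-span of the functions $\varphi(u,\mu)$ of the following kind. They are supported on one $\mu$, with $\ord_p\mu\in\{0,1\}$. In $u$ they are products of
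\begin{itemize}
\item the characteristic function of $\mathrm{End}(\cO_{K_p})$ at $p$,
\item any Schwartz function at $\cQ$,
\item characteristic functions of lattices self-dual for $\mu\det$ at the other primes.
\end{itemize}
Let $\mathcal P\cong P_n\otimes P_n$ be the module of functions $\langle P\circ u,P'\rangle/\det u^j$.

A cycle is \emph{logarithmic} if it is the sum of a chain on $C\times C'$ with coefficients in $\mathcal S\mathsf g$ and a chain with coefficients in $\mathcal S\otimes\mathcal P$. Deleting the factor $\mathsf g$ from the first chain leaves a cycle for the torus $\mathcal G\cap(K^+)^2$. We call its class the \emph{residue}.

A $q$-series is \emph{old} if it equals $\theta_1+V_p\theta_2$, for bounded cusp forms $\theta_i$ of weight $k$ and level supported on $\cQ$.

\begin{lemma}\label{KM}
If a logarithmic cycle $\mathcal C$ modulo $p^e$ has residue zero, then the series with coefficients $m^j\Theta_m(\mathcal C)$ is congruent to an old series.
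\end{lemma}

\begin{proof}
After subtracting a boundary, $\mathcal C$ has coefficients in $\mathcal S\otimes\mathcal P/p^e$. We claim that a fixed power of $p$ kills $H_1(\mathcal G,\mathcal S\otimes\mathcal P)$.

Let $\Gamma'$ be a congruence subgroup of level prime to $p$. Then $H_0(\Gamma',P_n(\cO))$ equals $H_0(\SL_2(\Z_p),P_n(\cO))$, which is finite since $n>0$. By the K\"unneth formula, a fixed power of $p$ kills $H_0$ and $H_1$ of $\Gamma'\times\Gamma'$ with coefficients in $\mathcal P$. Every element of $\mathcal S$ is fixed by such a group. So $\mathcal S$ has a resolution by sums of modules induced from such groups, and the claim follows.

A fixed multiple of $\mathcal C$ therefore lifts to characteristic zero. There the intersection numbers, weighted by harmonic polynomials of degree $n>0$, form a cusp form of weight $n+2$ \cite{FM06}. Its level is that of the Schwartz function under the Weil representation. The two values of $\ord_p\mu$ give $\theta_1$ and $V_p\theta_2$.
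\end{proof}

Define a $q$-series $F^{\rm an}$ over $E[\ep]$, independent of $e$, by
\[
a_m(F^{\rm an})=m^j\Big(1+\frac\ep2\xi_p(m)\Big)\Big(\Theta^0_m(Z_1,Z_2)+\ep\,\Theta_m^1(Z_1,Z_2)+\ep\sum_qI_q(m)\xi(\mathfrak q)\Big).
\]

\begin{proposition}\label{fourier}
There are a constant $C_0\in E[\ep]^\times$ and algebraic numbers $I_q(m)$ for $q\in S$, with $I_q(pm)=\fw I_q(m)$, such that the following holds. For every lift $\sv$ of $\sv^\circ$, on every component,
\[
F(\sv)\equiv C_0F^{\rm an}+\ep\cdot(\text{an old series}).
\]
\end{proposition}

\begin{proof}
Translating $\sv$, we may assume that $c=1$ at $\cQ$. Write $\sv$ as $\mathcal K_\phi$. At $\ell\in\cQ$ we use the measure which gives volume one to the pro-$\ell$ units of norm one. The trace at $S$ acts on the main term of Lemma \ref{localS} as a fixed multiple of the average over $c$.

The $m$-th coefficient is a sum over positive $m_1,m_2$ with $m_1+m_2=m$. Each term is
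\[
P_j^{(\nu\ep)}(m_1,m_2)\,\alpha_g^{\ord_pm_1}\,\tilde\alpha_h^{\ord_pm_2}
\]
times the product of the Kirillov functions. The factor at $v\neq p$ is divisible by $\ep$ if the quaternion algebra $(K,-m_2/m_1)$ ramifies at $v$. This algebra splits at infinity. So only $B$ and the algebras of discriminant $pq$ contribute.

\emph{The algebra $B$.} Write $m_1=\mu\N x$ and $m_2=-\mu\N y$, with $u=(x,y)\in B^+$ and $\ord_p\mu\in\{0,1\}$. Then $u$ is integral at $p$. The ratio $m_2/m_1$ determines two double cosets $K^+uK^+$, which contribute equally because $\psi$ is odd.

By Hilbert 90, the integrals run over the elements $a^{-1}ub=(xb/a,yb'/a)$. Here $a,b$ are ideles away from $p\infty$, taken modulo diagonal scalars. They are subject to the condition that $\N(b/a)/\mathsf d\mu$ is a unit, equal to $1$ at $\cQ$. The integrand is
\[
\phi(a^{-1}ub)\,\psi_1(a)\psi_2(b)\,\big(1+\ep\eta(b'/a)\big)
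\]
times the values of $\chi_g$ and $\tilde\chi_h$ at $x$ and $y$ away from $p\infty$. By the product formula, these values combine with the powers of $\alpha_g$ and $\tilde\alpha_h$ to give
\[
\pm\,\mathrm{sgn}(xy)\,(\alpha_g\tilde\alpha_h)^{\ord_p\mu}\,\big(1+\ep\xi_p(y)\big).
\]
The cyclotomic part of $\eta(b'/a)$ is $\frac\nu2\log(\mathsf d\mu)$. Together with $(\alpha_g\tilde\alpha_h)^{\ord_p\mu}$, it gives a constant times $\fw^{\ord_p\mu}(1+\frac\ep2\xi_p(\mu))$.

Now use $\mu=m/\det u$ and \eqref{cross}. The total is $C_0m^j(1+\frac\ep2\xi_p(m))$ times $\Theta_m$ of a cycle on $C\times C'$. This cycle is a weighted sum of fundamental classes, indexed by the classes of $(a,b,\mu)$, with coefficients $\phi(a^{-1}ub)(\langle u\rangle+\ep\mathsf g(u))$. Its $\ep$-part is logarithmic.

Its constant part and its residue depend only on the image of $\phi$ in the $(\chi_g,\chi_h)$-coinvariants of the norm one tori. This image is $\sv^\circ$. So the constant part gives $\Theta^0_m(Z_1,Z_2)$, and the residue is that of $\hat y_{Z_1}\times\hat y_{Z_2}$. Lemma \ref{KM} applies to the difference of the two logarithmic cycles.

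\emph{The algebra $B_q$, for $q\notin S$.} Write $m_1=\mu\N x$ and $m_2=-\mu\beta_q\N y$. Away from $pq$ the computation is the same, with $yt$ in place of $y$. If $\ord_qm_2=2i-1$, then the Hecke recursion and \eqref{traceq} show that the Kirillov function of $\bh$ at $q$ has the value
\[
\ep\,i\,\xi(\mathfrak q)\,\chi_h(q_q)^i/\alpha_h\chi_h(t).
\]
The denominator $\chi_h(t)$ cancels the factor coming from $yt$. The denominator $\alpha_h$ cancels the factor coming from $\ord_p\beta_q=1$. The product formula leaves $\fw^{\ord_p\mu}(C\cdot uC')\,i\,\ep\xi(\mathfrak q)$. These terms add up to $C_0m^j\ep I_q(m)\xi(\mathfrak q)$.

\emph{The primes $q\in S$.} These terms are $\ep\xi(\mathfrak q)$ times a finite sum of algebraic numbers built from $\mathcal K_q^\flat$, and this defines $I_q(m)$. Here $\ord_pm_1$ and $\ord_pm_2$ have different parities. So multiplication by $p$ is a bijection from the terms for $m$ to those for $pm$.

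Finally, $m_2<m$ has bounded denominator, so only finitely many $q$ occur for each $m$.
\end{proof}

Let $\mathbf f$ be the Coleman family through $f$. For an overconvergent form $F$ of tame level one and weight near $k$, let $\lambda(F)$ be the first coefficient of its projection to $\mathbf f$. Put $\mathsf E=\prod_i(1-\mathrm{tr}(\sigma_i|V)^2/4)$, which is non-zero by \eqref{sigma}.

\begin{corollary}\label{analytic}
The series $F^{\rm an}$ is an overconvergent form of weight $k+\nu\ep$ and tame level one. The limit defining $G_\xi$ exists. Moreover $\lim\lambda(F_e)=\ep L'$, where
\[
T(f)^2L'=C_0\mathsf E\Big(G_\xi(\cD_1,\cD_2)+\sum_qI_q(\cD_1,\cD_2)\xi(\mathfrak q)\Big).
\]
Here $T(f)$ is the eigenvalue of $T$, and $C_0$ is taken modulo $\ep$.
\end{corollary}

\begin{proof}
By Proposition \ref{fourier}, $F^{\rm an}$ is congruent to a $p$-adic form of level supported on $\cQ$. Using a second set of primes, disjoint from $\cQ$, shows that it has level one. By Lemma \ref{overconv}, its reduction modulo $p^i$ has poles of order $O(i)$ at the supersingular points. This property does not depend on the tame level, and it characterizes overconvergence.

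Apply coset representatives of $\mathsf E_\cQ=\prod_\ell(1-T_\ell^2/4)$ to a lift of $\sv^\circ$. The result agrees modulo $\ep$ with the vector defining $F_e$. Since $F$ sends multiples of $\ep$ to old series,
\[
F_e-C_0\mathsf E_\cQ F^{\rm an}\equiv\ep(\theta_1+V_p\theta_2).
\]
The left side has tame level one, and we claim that the $\theta_i$ do too. Let $\theta_i^\gamma=\gamma\theta_i-\theta_i$ for $\gamma\in\GL_2(\Z_\cQ)$, so that $\theta_1^\gamma+V_p\theta_2^\gamma\equiv0$. The valuations of a form at the two cusps of $X_0(p)$ differ by at most a constant times its weight \cite[VII.3.20]{DeRa73}. Taking norms extends this bound to any tame level. Hence also $p^kV_p\theta_1^\gamma+\theta_2^\gamma\equiv0$, and so $\theta_i^\gamma\equiv0$. This proves the claim.

As $f$ is new at $p$, the functional $\lambda$ kills old forms of tame level one. By \eqref{circles}, it is continuous for the $q$-expansion norm on bounded sets. Thus $\lim\lambda(F_e)=C_0\mathsf E\lambda(F^{\rm an})$. This is a multiple of $\ep$, because $F^{\rm an}$ is old modulo $\ep$.

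Rescale each $T_\ell$ by $1-\frac{\nu\ep}2\log\ell$. Then $T^2F^{\rm an}=\ep F'$, with $F'$ overconvergent of weight $k$. Self-adjointness of Hecke correspondences gives
\[
a_p(f)^{-M}a_{p^M}(F')=\fw^M\Theta^1_{p^M}(\cD_1,\cD_2)+\sum_qI_q(\cD_1,\cD_2)\xi(\mathfrak q).
\]
Forms of weight $k$ and slope at most $j$ are classical, by Coleman's theorem. On their components other than $f$, the operator $T$ vanishes modulo $\ep$, so $T^2$ vanishes. The left side therefore tends to $\lambda(F')$.
\end{proof}

\section{Diagonal Classes}\label{sec:diag}

We now express $\lambda(F_e)$ through Galois cohomology. The construction is that of \cite{BSV22}, and the Abel--Jacobi computation is that of \cite{DR14,Hua24}. We give the arguments because $f$ is not ordinary and because we need bounds uniform in $\cQ$.

\subsection{The Coleman family}
Write weights near $k$ as $k_1=k+2w$. Let $\mathbf D$ be the local system of distributions on primitive vectors of the Tate module. We take it dual to the functions that are homogeneous of degree $n+2w$ and analytic on residue discs. By Shapiro's lemma, $H^1_c(Y(1),\mathbf D)$ is Stevens' module of overconvergent modular symbols.

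The form $f$ is new and of non-critical slope, so the following facts hold on a small disc.
\begin{enumerate}
\item The $\mathbf f$-part is free of rank two \cite{Bel12}. It has a basis $\Phi_1,\Phi_2$ of eigenvectors at infinity which specialize to the boundary distributions of $J_1,J_2$. Let $\V$ be its self-dual twist, with an alternating form lifting the one on $V$.
\item The triangulation extends to $\V$ \cite{KPX14}. The submodule $\sD^+$ has weight $j+w+1$, and its parameter takes the value $\alpha_1=a_p(\mathbf f)$ at $p$.
\item There is an overconvergent Eichler--Shimura map which specializes at classical weights to Faltings' map \cite{AIS15}. It is non-zero at $w=0$, so it trivializes the Sen module of $\sD^-$.
\end{enumerate}

Pair $\Phi_1$ with $\Phi_2$ by the kernel $\det^{n+2w}$, restricted to the locus where $\det$ is a unit. This gives an analytic function $\Delta(w)$. For large integers $w$ it is the level one Poincar\'e pairing, up to $O(p^{2w})$. Since $\Phi_i$ kills polynomials at $w=0$, we have $\Delta(0)=-\Delta$.

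At a large integer $w$, a basis of $\sD^+$ gives a crystalline period $\zeta_w$. The trace to level one multiplies eigenforms by $p(1+o(1))$ as $w\to\infty$. So by (3),
\begin{equation}\label{period}
(\zeta_w,\omega_{\mathbf f_w})=\mathsf c(w)(1+o(1)),\qquad\text{with $\mathsf c$ analytic and }\mathsf c(0)\neq0 .
\end{equation}

Let $\cL_i(w)$ be the value of $\Phi_i$ on $Z_i$, with $Q_\Lambda^j$ replaced by $Q_\Lambda^j\langle Q_\Lambda\rangle^w$. Here $\langle\,\cdot\,\rangle$ is the projection to $1+p\Z_p$. The next lemma is the derivative formula of \cite{BD09,Sev12}.

\begin{lemma}\label{derivative}
We have $\cL_i(0)=0$ and $T(f)\cL_i'(0)=\mathsf P_i$.
\end{lemma}

\begin{proof}
For $\tau\in\mathcal U$, let $Q_\tau$ be a form of discriminant $D$ vanishing at $\tau$. The map $(\tau)\otimes P\mapsto P\langle Q_\tau\rangle^w$ is equivariant. So $T(\mathbf f_w)\cL_i(w)$ is the value of $\Phi_i$ on the image of $y_i^\sharp$, once each $T_\ell$ is rescaled by $\langle\ell\rangle^{-w}$. The coefficients $\sum P\langle Q_\tau\rangle^w$ of this cycle vanish at $w=0$. Their derivative is $\sum P\log Q_\tau$, which is the trace of $\sum P\log(t-\tau)$ modulo polynomials.
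\end{proof}

\subsection{Local classes}
Let the weights $(k_1,k_2,k_3)$ of $(\mathbf f,\bg,\bh)$ vary in a small polydisc around $(k,1,1)$, and extend scalars of $\T$ to it. Let $\alpha_i$ be the three $U_p$-eigenvalues. Define $r_i$ by $r_1=(k_2+k_3-k_1-2)/2$ and its permutations. The \emph{improving plane} is $r_1=-1-j$; on it $F_e$ has weight $k_1$.

The representation $W=\rho_\bg\otimes\rho_\bh(\frac{k_2+k_3}2-1)$ is orthogonal. At $p$ we twist it by $\fw$, as we did $V$. It has a filtration $W\supset W^1\supset W^2$ with graded ranks $1,2,1$. We have $\sD^+\otimes W/W^1=\mathcal R(\delta)$, where $\delta$ has weight $-r_1$ and $\delta(p)=\alpha_1/\alpha_2\alpha_3$. Put $\mathcal E=1-p^j/\delta(p)$.

The element $\sum_{i\ge0}\delta(p)^i(1+X)^{p^i}$ of $\mathcal R(\delta)$ is fixed by the left inverse of $\varphi$. It therefore defines a class $z_\delta\in H^1(\mathcal R(\delta))$, analytic in $\delta$. For integers $r_1\geq0$, Perrin-Riou's formula \cite{Nak14} gives, up to a fixed constant,
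\begin{equation}\label{PR}
\exp^*z_\delta=\pm\frac1{r_1!}\cdot\frac{1-p^{-1-r_1}/\delta(p)}{1-p^{r_1}\delta(p)} .
\end{equation}

Let $\delta_0$ be the value of $\delta$ at $(f,g,h)$, and put $a=-r_1-1-j$. To first order, $\delta/\delta_0=1+a\log+\mathcal E\ord$. Near $\delta_0$ the cohomology is computed by a complex of ranks $2,1$ in degrees $1,2$. To first order, its differential is evaluation of $a\log+\mathcal E\ord$ on $H^1(\delta_0)=\Q_p^\times\hat\otimes E$. So it is a Koszul complex, and for some $\mathsf r\in E$,
\begin{equation}\label{koszul}
z_\delta=\mathsf r\,(\mathcal E\,\mathsf u-a\,[p])+\text{higher order terms}.
\end{equation}
Here $\mathsf u$ is the unit of logarithm $1$, and $[p]$ is the class of $p$. In particular $z_\delta$ is divisible by $\mathcal E$ on the improving plane.

\begin{lemma}\label{bounded}
The following classes in $H^1(\Q_p,\V\otimes W)$ exist and can be chosen bounded:
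\begin{enumerate}
\item a class $z$ whose image modulo $W^2$ comes from $\sD^+$ and lifts $z_\delta$;
\item on the improving plane, a class $z^*$ which lifts $z_\delta/\mathcal E$ in the same way;
\item generators of the module $\mathcal Z$ of classes in $\V\otimes W^1$ whose image modulo $W^2$ comes from $\sD^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct them over one affinoid $\mathcal X$ that does not depend on $e$. Unramified characters are replaced by rank one $(\varphi,\Gamma)$-modules with unit parameters $\alpha_2,\alpha_3$. We let these parameters vary over the tube of a Zariski neighbourhood of their residual values. The weights vary over a closed polydisc.

The two diagonal characters of $\rho_\bh$ are residually distinct and unramified. So their extensions form a line bundle \cite{KPX14}, and likewise for $\rho_\bg$. Choose generators of these bundles, and adjoin their coefficients as variables in a large closed disc. This defines $\mathcal X$ and a family of \'etale $(\varphi,\Gamma)$-modules on it. Every $\V\otimes W$ is obtained from it, up to bounded isogeny, by a map $\cO(\mathcal X)^\circ\to\T$.

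Shrink the Zariski neighbourhood so that the parameters of $W^1/W^2$ avoid $1$ modulo $p$. Then $H^0$ and $H^2$ of $\sD^+\otimes W^1/W^2$ vanish on $\mathcal X$. The same holds for $\sD\otimes W^2$, since $\V$ is irreducible at $p$. So all the lifts exist over $\mathcal X$, and $\mathcal Z$ commutes with base change.

For an \'etale module, $\varphi-1$ is bijective on the quotient of the Robba module by its bounded submodule. This is \cite[Proposition 1.2.6]{Ked08}; the proof uses only norm estimates and applies to affinoid coefficients. So our finitely many classes, like the chosen extension classes, have cocycles with bounded coefficients. Their specializations to $\T$ are bounded Galois cohomology classes.
\end{proof}

At $(g,h)$ the local representation splits. There $W^2$ is spanned by $\sa_+\sfb_+$, and $W/W^1$ by $\sa_-\sfb_-$.

\begin{lemma}\label{leading}
At $(g,h)$ and modulo $\mathcal Z$, we have $z^*=\mathsf r\,\mathsf u\otimes\sa_-\sfb_-$ at $w=0$, and $z=w^2\,\mathsf y(w)\otimes\sa_-\sfb_-$ for varying $w$. The class $\mathsf y$ is analytic, and
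\[
\langle x,\mathsf y(0)\rangle=\pm\,\mathsf r\,\frac{\log x}{\ord(\mathsf q)}\qquad\text{for }x\in H^1_f(\Q_p,V).
\]
\end{lemma}

\begin{proof}
The formula for $z^*$ is \eqref{koszul}. On the $w$-line we have $a=w$. So $z_\delta=w\tilde{\mathsf q}$, where $\tilde{\mathsf q}$ is a family of classes in $H^1(\sD^+)$ with $\ord\tilde{\mathsf q}(0)=-\mathsf r$.

The classes that deform along this line are those killed by the derivative of the parameter of $\sD^+$, and they form a line. The class $\mathsf q$ lies on it, because the extension $\sD$ deforms with constant determinant. Hence $\tilde{\mathsf q}(0)=-\mathsf r\,\mathsf q/\ord(\mathsf q)$.

Write $\mathsf q=dm$ with $m\in\sD$ lifting $\mathbf 1$, and extend $m$ to the family. A deformation of $\mathsf q$ in $\sD^+$ differs from $dm$ by $w$ times a cocycle. At $w=0$, this cocycle projects in $\sD^-$ to the cup product of $\mathbf 1$ with the derivative of the parameter, up to sign. That derivative is $-\log$ on units, which gives the formula.
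\end{proof}

\subsection{Reciprocity laws}
Let $\bg^{[p]}$ be the $p$-depletion of $\bg$. By \cite{AI21}, $\nabla^{-1-r_1}\bg^{[p]}$ is an analytic family of nearly overconvergent forms. Applying the overconvergent projection and $\lambda$ to $\Tr R(\nabla^{-1-r_1}\bg^{[p]}\cdot\bh)$ gives a meromorphic function $L$. It is regular at large integers $k_1$.

\begin{proposition}\label{reciprocity}
There is a bounded class $\kappa\in H^1(\Q,\V\otimes W^\vee)$, unramified outside $\Sigma$ and $p$, whose local Tate pairings satisfy
\[
\langle\kappa,\mathcal Z\rangle=0,\qquad\langle\kappa,z\rangle=\mathsf c\,L,\qquad\langle\kappa,z^*\rangle=\mathsf c\,\lambda(F_e).
\]
Here $\mathsf c$ and $\mathsf c^{-1}$ are bounded, and the last identity holds on the improving plane.
\end{proposition}

\begin{proof}
\emph{Step 1: the class.} Let $Y$ be the geometric open modular curve of the level from which we trace. Let $\mathbf M_2,\mathbf M_3$ be the local systems of measures on primitive vectors, of degrees $k_2-2$ and $k_3-2$. We use Ohta's theorem \cite[Theorems 7.2.3, 7.4.2, 9.5.2]{KLZ17}. It identifies the Dieudonn\'e module of the ordinary quotient of $H^1(Y,\mathbf M_i)$ with ordinary families. The identification is integral, and it is compatible with the de Rham comparison in classical weights. Passing to level prime to $p$ multiplies eigenforms by a unit, which tends to $\alpha_i$ as $k_i\to\infty$.

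Since $\bar\rho_g$ and $\bar\rho_h$ are irreducible, the localized cohomology is the universal representation tensored with a Hecke module. Thus $R(\bg\otimes\bh)$ defines a bounded equivariant map from a twist of $W$ to $H^2(Y^2,\mathbf M_2\boxtimes\mathbf M_3)\hat\otimes\T$.

There are no invariant measures, and $Y$ is affine. So cohomology relative to the diagonal gives an exact sequence
\[
0\to H^1(Y,\mathbf M_2\hat\otimes\mathbf M_3)\to H^2(Y^2,Y;\mathbf M_2\boxtimes\mathbf M_3)\to H^2(Y^2,\mathbf M_2\boxtimes\mathbf M_3)\to0 .
\]
Pair the first term with $\V$ by the kernel $\det(y,z)^{r_1}\det(x,z)^{r_2}\det(x,y)^{r_3}$, restricted to the locus where all three determinants are units. The resulting extension is $\kappa$. No denominators have been introduced.

\emph{Step 2: classical points.} At integers $r_i\geq0$, the kernel is congruent modulo $p^{\min r_i}$ to the unrestricted polynomial. So $\kappa$ is congruent to the diagonal class $\kappa^{\rm cl}$ of level prime to $p$, which is crystalline. Its logarithm, evaluated on $\omega_\bg\otimes\omega_\bh$, is the difference between the Hodge lift and the Frobenius lift of that class. We compute it in relative de Rham cohomology on the ordinary locus, and project to the quotient where $U_p=\alpha_1$.

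Let $\beta_i$ be the Hecke root other than $\alpha_i$. Expand $\omega_\bg\otimes\omega_\bh$ in the four $p$-stabilized products. The coefficients are $1+o(1)$, $O(p^{k_2-1})$, $O(p^{k_3-1})$ and $O(p^{k_2+k_3-2})$. Each product is a Frobenius eigenvector in cohomology, say with eigenvalue $\mu$. Apply $1-\varphi/\mu$ to its Hodge lift. The result is the class of the one-form $\nabla^{-1}\omega_{\bg^{[p]}}\otimes\omega_\bh$ on the diagonal, up to sign and terms killed by $U_p$.

On the Tate curve let $\omega'=\nabla\omega$ and $d=q\,d/dq$. The primitive is
\[
\nabla^{-1}\omega_{\bg^{[p]}}=\sum_i(-1)^i\,i!\binom{k_2-2}{i}\,d^{-1-i}\bg^{[p]}\;\omega^{k_2-2-i}\omega'^i .
\]
Contract it with $\omega_\bh$ by the map $(y,z)\mapsto\det(y,z)^{r_1}y^{r_3}z^{r_2}$. This gives
\[
\pm\sum_i(-1)^i(r_1+i)!\binom{r_3}{i}\,d^{-1-r_1-i}\bg^{[p]}\cdot\bh\;\omega^{k_1-2-i}\omega'^i=\pm\,r_1!\;\nabla^{-1-r_1}\bg^{[p]}\cdot\bh .
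\]
So each product contributes $\pm r_1!\,(1-p^{r_1}\beta_1/\mu)^{-1}L\,\omega_{\mathbf f}$. For the first one, $\mu=\beta_2\beta_3$ and $p^{r_1}\beta_1/\mu=p^{-1-r_1}/\delta(p)$. Counted with their coefficients, the other three are smaller by a factor $O(p^{\min(r_2,r_3)-j})$.

Now use $\langle\kappa^{\rm cl},z\rangle=(\log\kappa^{\rm cl},\exp^*z)$ with \eqref{period} and \eqref{PR}. The factorials and the large Euler factors cancel. We obtain $\langle\kappa^{\rm cl},z\rangle=\mathsf c\,L\,(1+o(1))$ as $\min r_i\to\infty$. Here $\mathsf c$ is the function in \eqref{period}, multiplied by a fixed constant and by a unit of $\T$ that depends on the choice of integral bases. At these points $\mathcal Z\subset H^1_f$, so $\langle\kappa^{\rm cl},\mathcal Z\rangle=0$.

\emph{Step 3: interpolation.} Every integral point of the polydisc is a $p$-adic limit of integral points with $\min r_i\to\infty$. The first two identities follow by continuity.

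On the improving plane, the overconvergent projection of $\nabla^j\bg^{[p]}\cdot\bh$ is $[\bg^{[p]},\bh]_j$. Modulo the kernel of $U_p$, this equals $(1-p^j\alpha_2\alpha_3V_p)[\bg,\bh]_j$. Hence $L=\mathcal E\lambda(F_e)$. By the Ramanujan bound, $\mathcal E$ does not vanish at classical points of level prime to $p$. So it is not a zero divisor, and we may cancel it.
\end{proof}

\section{Heights}\label{sec:proof}

In this section we prove Theorem \ref{main}, and then show that its hypothesis can be met. We write $W_0$ for the value of $W$ at $(g,h)$. Thus $V\otimes W_0=M_1\oplus M_2$, with $M_i=V\otimes\Ind\psi_i$. We write $\mathsf c\ne0$ for the limiting value of that function at $(f,g,h)$.

\subsection{The Selmer classes}
Specialize $\kappa$ at $(g,h)$ and let $e\to\infty$. By \eqref{sigma}, the local cohomology at $\cQ$ has bounded exponent. So at $w=0$ the limit is a global class $\kappa_0$, unramified outside $S$ and $p$. Put
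\[
x_1=\kappa_0(\sa_1\sfb_1)\in H^1(K,V\otimes\psi_1),\qquad x_2=\kappa_0(\sa_2\sfb_1)\in H^1(K,V\otimes\psi_2).
\]

\begin{proposition}\label{classes}
Suppose that $\mathsf P_1\mathsf P_2\ne0$. Then $\mathsf r\neq0$, the $x_i$ are Selmer classes, and
\[
\Tr\log x_1=-\Tr\log x_2=\pm\frac{\mathsf c\,C_0\mathsf E\ord(\mathsf q)}{2\,\mathsf r\,\Delta}\;\cL_1'(0)\cL_2'(0)\neq0 .
\]
\end{proposition}

\begin{proof}
Let $w\to0$ through positive multiples of $p-1$. At $(k+2w,1,1)$, the function $L$ is $\lambda$ applied to the classical form $\Tr R[g^{[p]},h^{[p]}]_{j+w}$. The unfolding in Proposition \ref{fourier} applies to this form, with $\ep=0$ and with $x,y$ units at $p$. When $p$ divides $\det u$, this means that $u$ is primitive at $p$.

So the form is congruent to $C_0(-D)^{-w}\mathsf E_\cQ$ applied to a form whose coefficient at $mp^M$, for $p\nmid m$ and $M\geq2$, is
\[
Z_1\cdot T_m\big(T_{p^M}-p^{k_1-2}T_{p^{M-2}}\big)Z_2 .
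\]
These are level one intersection numbers, with coefficients $Q_\Lambda^{j+w}$. Project to $\mathbf f$, divide by $\alpha_1^M$, and let $M\to\infty$. Up to a factor $1+o(1)$, we obtain the intersection of $Z_1$ with the $\mathbf f_w$-part of $Z_2$. By Poincar\'e duality this is $\pm\cL_1(w)\cL_2(w)/\Delta(w)$, again up to $1+o(1)$. Proposition \ref{reciprocity} and Lemmas \ref{derivative} and \ref{leading} now give
\begin{equation}\label{second}
\langle\kappa_0(\sa_-\sfb_-),\mathsf y(0)\rangle=\pm\,\mathsf c\,C_0\mathsf E\,\cL_1'(0)\cL_2'(0)/\Delta\neq0 .
\end{equation}
The class $\mathsf y(0)$ is a multiple of $\mathsf r$ by construction, so $\mathsf r\neq0$.

We have $\langle\kappa_0,z^*\rangle=0$, because $\lambda(F_e)$ tends to a multiple of $\ep$. So $\kappa_0(\sa_-\sfb_-)$ is orthogonal to $\mathsf u$, and lies in $H^1_f$. Orthogonality to $\mathcal Z$ shows that $\kappa_0(\sa_+\sfb_+)=0$ at $p$. It also shows that the two middle components come from $\sD^+$, and these lie in $H^1_f$. The local cohomology away from $p$ vanishes by purity. Thus $\kappa_0$ is a Selmer class.

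Finally, $\log\kappa_0(\sa_\pm\sfb_\pm)=\Tr\log x_1\pm\Tr\log x_2$. The formula follows from \eqref{second} and Lemma \ref{leading}.
\end{proof}

We define $s_i=\mathsf P_i\,x_i/\Tr\log x_i$.

\subsection{The height formula}
Given a direction, specialize $\kappa$ along $\T\to A$ on the improving plane, so that $w=\nu\ep/2$. We obtain a cocycle $\kappa_0+\ep\kappa_1$ modulo a power of $p$ which tends to infinity with $e$. The deformation of $V\otimes W_0$ is described by a cocycle $\Xi$. Let $\mathfrak n\subset\mathfrak{sp}(V\otimes W_0)$ be a Galois submodule containing its values.

\begin{lemma}\label{rubin}
Let $s\in H^1_f(\Q,V\otimes W_0)$, and let $s_-$ be the coefficient of $\sa_-\sfb_-$ in its restriction at $p$. Suppose that $\kappa_0\cup s=dc$ in $\mathfrak n^\vee(1)$, and define $c_v$ as for the height. Then
\[
\lim_e\sum_v\inv_v\big(\Xi\cup(c-c_v)\big)=\pm\,\mathsf r^{-1}\mathsf c\,L'\log s_- .
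\]
At $p$, we represent $\Xi$ by a cocycle preserving $\sD^+\otimes W_0$.
\end{lemma}

\begin{proof}
We have $d\kappa_1=\pm\Xi\cup\kappa_0$. So $\kappa_1\cup s\pm\Xi\cup c$ is a global $2$-cocycle, and its invariants add up to zero. At each place, replace $\kappa_0$ and $s$ by their representatives $\kappa_0^+$ and $s^+$. Replace $c$ by $c-c_v$, and change $\kappa_1$ accordingly. This does not change the local invariant. Away from $p$ we now have $s=0$, so only the second term remains.

At $p$, view the deformed class as a map from $W$ to $\sD$. It is orthogonal to $\mathcal Z$, so it has a cocycle which kills $W^2$ and sends $W^1$ into $\sD^+$. Change this cocycle by a coboundary on $W/W^1$ so that its constant term is $\kappa_0^+$. Modulo $\sD^+$ it is then $\ep\kappa_1^-$, where $\kappa_1^-\in H^1(\sD^-)$ is supported on $W/W^1$.

The first term therefore has invariant $\langle\kappa_1^-,s_-\rangle=\langle\kappa_1^-,\mathsf u\rangle\log s_-$. By Proposition \ref{reciprocity} and Lemma \ref{leading}, $\mathsf r\langle\kappa_1^-,\mathsf u\rangle=\mathsf c\,L'$.
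\end{proof}

\begin{proof}[Proof of \eqref{mainformula}]
Both sides are linear in $\xi$, so we may assume that $\xi$ extends to a direction. Take
\[
\mathfrak n=\mathfrak{sp}(M_1)\oplus\mathfrak{sp}(M_2)\oplus\Ind\psi .
\]
The character $\eta$ and the variation of $\mathbf f$ contribute only to the first two summands. Let $s\in H^1_f(\Q,M_2)$ correspond to $x_2\otimes\sa_1\sfb_2$ under Shapiro's lemma. By the self-duality of $W_0$, it is the $M_2$-part of $\kappa_0$. Since
\[
\sa_1\sfb_2+\sa_2\sfb_1=\tfrac12(\sa_+\sfb_+-\sa_-\sfb_-),
\]
we have $\log s_-=-\frac14\Tr\log x_2$.

On $\mathfrak{sp}(M_1)$ we take $c=0$. On $\mathfrak{sp}(M_2)$ the cup product is $s\cup s\in\mathrm{Sym}^2M_2$, and we take $c(\sigma)=-\frac12s(\sigma)^2$. If $s=s^++dm$ locally, a direct expansion gives
\[
c-c_v=-\tfrac12(s^+)^2-\tfrac12d(m^2).
\]
The first term pairs to zero with $\Xi$, because $\sD^+$ is isotropic and preserved by $\Xi$. The second is a coboundary. So these two summands contribute nothing.

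By Shapiro's lemma, the last summand contributes $\pm h_\xi(x_1,x_2)$. Lemma \ref{rubin} gives
\[
h_\xi(x_1,x_2)=\pm\tfrac14\mathsf r^{-1}\mathsf c\,L'\,\Tr\log x_2 .
\]
We rescale the classes, and use Proposition \ref{classes} and Lemma \ref{derivative}:
\[
h_\xi(s_1,s_2)=\pm\frac{\mathsf c\,L'\,\mathsf P_1\mathsf P_2}{4\,\mathsf r\Tr\log x_1}=\pm\frac{\Delta}{2\ord(\mathsf q)}\cdot\frac{T(f)^2L'}{C_0\mathsf E}.
\]
Corollary \ref{analytic} completes the proof.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}
\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\psi_i^2\neq1$, so that $M=M_i$ is absolutely irreducible. Assume that some non-zero $s\in H^1_f(\Q,M)$ has $\Tr\log s=0$. We will choose $\sigma_1,\dots,\sigma_d$ so as to reach a contradiction.

Let $\mathsf J=\mathrm{diag}(1,-1)$ on $\Ind\psi_i$. For each Selmer class $x$, the cocycle $\langle\mathsf Jx\cup s\rangle$ is locally trivial. Choose a primitive $c_x$, depending linearly on $x$. For $\sigma$ satisfying \eqref{sigma} put
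\[
\Omega_x(\sigma)=c_x(\sigma)-\langle\mathsf J(\sigma-1)^{-1}x(\sigma),s(\sigma)\rangle .
\]
This is the value of $c_x-c_v$ on Frobenius, at a prime where Frobenius is $\sigma$.

Let $G'$ be the subgroup which acts trivially on $V$, on $H$, and on the $p$-power roots of the units of $K$ away from $S$ and $p$. By Ribet's open image theorem, some element of $G_H$ acts on $V$ as a homothety of infinite order. It acts on the Kummer group by the square of this scalar. Hence $H^1(G_\Q/G',M)=0$. So if $x$ and $s$ are independent, the pairs $(x(\tau),s(\tau))$ with $\tau\in G'$ form a subgroup which spans $M^2$.

For $\tau\in G'$, the function $\Omega_x(\tau^m\sigma_0)$ is a quadratic polynomial in $m$. Its leading coefficient is
\[
-\tfrac12\big\langle\mathsf J(\sigma_0+1)(\sigma_0-1)^{-1}x(\tau),s(\tau)\big\rangle .
\]
By \eqref{sigma} this is a non-zero quadratic form on $M^2$. Thus $\Omega_x$ is not constant on $G'\sigma_0$. Since $\Omega_x$ is linear in $x$, we can choose $\sigma_1,\dots,\sigma_d\in G'\sigma_0$ with the following property: if $\Omega_x(\sigma_m)=\Omega_x(\sigma_0)$ for all $m$, then $x\in Es$.

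Run the construction with these elements, and let $x$ be the $M$-part of $\kappa_0$. The difference of the power residue symbols above $\ell_m$ and $\ell_0$ kills the units away from $S$ and $p$. Multiply it by the class number and subtract its conjugate. This gives an anticyclotomic character $\eta$ that is locally trivial at $S$ and $p$.

Apply Lemma \ref{rubin} to the direction $(0,\eta)$. The right side vanishes because $\log s_-=0$. On the left only $\ell_m$ and $\ell_0$ contribute, and we obtain $\Omega_x(\sigma_m)=\Omega_x(\sigma_0)$. Hence $x\in Es$. This contradicts $\Tr\log x\neq0$.
\end{proof}

\subsection{Non-vanishing}
\begin{proposition}\label{nonvan}
For every $f$ there are infinitely many fields $K$ with characters $\psi_1,\psi_2$ such that $\cL_1'(0)\cL_2'(0)\neq0$.
\end{proposition}

\begin{proof}
For an anisotropic unimodular form $Q$ over $\Z_p$, consider the bounded modular symbol
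\[
m_{i,Q}\{r,s\}=\frac{d}{dw}\Phi_i\{r,s\}\big(Q^j\langle Q\rangle^w\big)\Big|_{w=0} .
\]
If it vanishes for one $Q$, then by equivariance and continuity it vanishes for all $Q=(x-\tau y)(x-\tau'y)$. Differentiating $j+1$ times in $\tau$ and $j$ times in $\tau'$ then shows that $\Phi_i$ kills $y^{n+1}/(x-\tau y)$ at $w=0$. This says that $J_i=0$. So $m_{i,Q}\neq0$.

Fix $Q$. Modulo $p^e$, the symbol $m_{i,Q}$ is invariant under a congruence subgroup, and it defines a homomorphism $\gamma\mapsto m_{i,Q}\{r,\gamma r\}$. Suppose that for every $e$ this homomorphism vanishes on some congruence subgroup. Then $m_{i,Q}$ is a boundary symbol modulo each $p^e$. It is therefore killed modulo $p^e$ by $a_\ell(f)-\ell-1$, for all primes $\ell$ congruent to $1$ modulo a suitable integer. By Chebotarev, $G_{\Q^{\rm ab}}$ has constant trace $2$ on $V$. This contradicts the irreducibility of $V$.

So for some $e$, both homomorphisms are non-zero on every congruence subgroup. Let $v\neq p$ be a prime. Consider the elements $\gamma$ whose fixed form is close to a multiple of $Q$, and whose eigenvalues generate a real quadratic field ramified at $v$. They contain a coset of a congruence subgroup. Each homomorphism vanishes on at most a proportion $1/p$ of this coset, so both are non-zero at some $\gamma$.

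The lattice attached to $\gamma$ then has non-zero derivative for both $\Phi_1$ and $\Phi_2$. Fourier inversion on its narrow class group gives $\psi_1$ and $\psi_2$. Varying $v$ gives infinitely many fields.
\end{proof}

\end{document}
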